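# Dominoes and discharging: a short proof of local certification on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Embeddability in a surface of Euler genus $g$ has a one-round proof labelling scheme with $O((1+\sqrt g)\log n)$ bits per vertex. We give a simpler proof, which treats orientable and non-orientable surfaces together. Each edge carries a domino. Each vertex checks that its dominoes can be laid in a ring, and that its charge is positive after discharging. No spanning tree, rotation system, face traversal or one-sided cycle is certified. A separate short argument improves the bound to $O(\log n+\sqrt g\log(g+2))$.

## 1. Introduction

The input graph $G=(V,E)$ is simple and connected, with $n$ vertices and $m$ edges. Its vertices have distinct identifiers in $\{1,\dots,\mathrm{poly}(n)\}$.

In a *one-round proof labelling scheme* for a class of graphs, a prover gives each vertex a certificate. Each vertex sees the identifiers and certificates of itself and its neighbours, and accepts or rejects. If $G$ is in the class, some certificates must make all vertices accept (*completeness*). Otherwise, no certificates may do so (*soundness*). The *complexity* is the maximum length of a certificate used for an $n$-vertex graph of the class.

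Surfaces are compact, connected and without boundary. Throughout, $\Sigma$ is a surface of Euler genus $g=2-\chi(\Sigma)$. Implied constants do not depend on $\Sigma$.

**Theorem 1** ([5, 3]). *For every surface $\Sigma$, orientable or not, the graphs embeddable in $\Sigma$ have a one-round proof labelling scheme of complexity $O((1+\sqrt g)\log n)$.*

**Previous proofs.** Feuilloley, Fraigniaud, Montealegre, Rapaport, Rémila and Todinca proved the planar case, with a matching lower bound [4]. They then treated all surfaces by cutting them open [5]. The simplest proof I know is that of Esperet and Lévêque [3]. It certifies a rotation system and its faces, and evaluates Euler's formula along a certified spanning tree. A further construction handles non-orientable surfaces.

**What is new.** The proof below also rests on Euler's formula, but it needs none of those sub-protocols.

| Task | Esperet–Lévêque [3] | This paper |
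|---|---|---|
| Describe the embedding | A rotation system, and a root and position counter for each face | Two colours per edge |
| Bound the genus | A spanning tree with distances, three subtree counters and three global totals | One local inequality |
| Certify non-orientability, given edge signs | A one-sided cycle, a tree adapted to it and a parity counter | The same inequality, on the double cover |

Three observations make this possible.

1. Only a lower bound on the number of faces is needed, so it is harmless if a dishonest prover gives two faces the same name.
2. A lower bound on a sum can be certified by an arbitrary flow, whose structure need not be checked.
3. If the flow lives on the orientation double cover, a prover who lies about orientability, or names a root that does not exist, is forced to prove $\chi>0$. The graph then embeds in $\Sigma$ anyway.

The scheme also gives a bound in which the dependence on the genus is additive. To my knowledge this bound is new.

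**Theorem 2.** *The complexity in Theorem 1 can be reduced to $O(\log n+\sqrt g\log(g+2))$.*

**Borrowed ideas.** Using Euler's formula, with each face counted at one of its vertices, comes from [3]. Storing edge labels along a degeneracy order comes from [4, 5]. The ring test is a directed form of one half of Edmonds' criterion for surface duality [2], although we do not use his theorem. Discharging and the orientation double cover are classical.

## 2. Textbook facts about surfaces

We use only the following facts, for which see Mohar and Thomassen [7, Chapter 3]. Two surfaces have the same *type* if both are orientable or both are non-orientable. We assume $n\ge2$, since an isolated vertex can simply accept.

**(A) Gluing polygons.** For each vertex $v$, take an oriented polygon $P_v$ with one side for each edge at $v$, in any cyclic order. Polygons with one or two sides are allowed. For each edge $uv$, choose a sign $\lambda(uv)=\pm1$ and glue its two sides together: head to tail if the sign is $+1$, and head to head if it is $-1$. We call this a *gluing* of $G$.

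The result is a surface $S$. The graph $G$ embeds in $S$: join the centre of each polygon to the midpoints of its sides. If the corners of the polygons become $p$ distinct *corner points* of $S$, then
$$\chi(S)=n-m+p .$$
The surface $S$ is orientable if and only if reversing some polygons makes all signs $+1$. Equivalently, some $s\colon V\to\{\pm1\}$ satisfies $s(v)=\lambda(uv)s(u)$ on every edge.

**(B) Cellular embeddings.** If $G$ embeds in $\Sigma$ and is not a tree, then it has a cellular embedding in a surface $S$ of the same type with $\chi(S)\ge\chi(\Sigma)$ [7, Propositions 3.4.1 and 3.4.2]. A tree has a cellular embedding in the sphere. Every cellular embedding comes from a gluing, obtained by cutting along the dual graph. The corner points correspond to the faces.

**(C) Classification.** If $S$ is the sphere, or has the same type as $\Sigma$ and $\chi(S)\ge\chi(\Sigma)$, then $\Sigma$ arises from $S$ by adding handles or cross-caps. Hence every graph embeddable in $S$ embeds in $\Sigma$. The only surfaces with $\chi>0$ are the sphere and the projective plane.

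**(D) Euler's bound.** A simple graph on $q$ vertices that embeds in $\Sigma$ has at most $3q+3g$ edges.

## 3. Proof of Theorem 1

We first allow labels on edges, visible to both ends. Section 3.4 moves them to the vertices.

### 3.1 The scheme

Let $\Lambda=\{+1\}$ if $\Sigma$ is orientable, and $\Lambda=\{\pm1\}$ otherwise. Put $k=|\Lambda|$. Signs $\lambda\colon E\to\Lambda$ define a graph $H$ on the *nodes* $V\times\Lambda$: for each edge $uv$ and each $s\in\Lambda$, join $(u,s)$ to $(v,\lambda(uv)s)$. For orientable $\Sigma$, all signs are $+1$ and $H$ is just $G$.

A *colour* is a pair of integers. A vertex *owns* the colours whose first entry is its identifier.

**Labels.** Each vertex receives an integer $r$, meant to be the identifier of a root. Each edge $uv$ receives:

- a *sign* $\lambda(uv)\in\Lambda$;
- a *domino*, which is an ordered pair of colours. If $u$ reads it as $(a,b)$, then $v$ reads it as $(b,a)$ when the sign is $+1$, and as $(a,b)$ when the sign is $-1$;
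- for each of the $k$ edges $xy$ of $H$ above $uv$, a rational *transfer* $t(x,y)=-t(y,x)$.

The label is written from the viewpoint of the end with the smaller identifier, so these symmetries hold by definition.

**Charges.** Let $d(v)$ be the degree of $v$. Let $o(v)$ be the number of distinct colours that $v$ owns and that occur on its dominoes. Put
$$\kappa(v)=1-\frac{d(v)}2+o(v).$$
Each node $(v,s)$ has *charge* $\kappa(v)$, with one exception. If $\mathrm{id}(v)=r$, then $(v,+1)$ is the *root node* and has charge $\kappa(v)+k(g-1)$.

**Verification.** Each vertex $v$ checks that its neighbours have the same $r$, and performs two tests.

> **Ring test.** The dominoes at $v$, as read by $v$, can be ordered cyclically so that each ends with the colour that begins the next.
>
> **Charge test.** Each node $x=(v,s)$ satisfies $\ \mathrm{charge}(x)+\sum_{y\sim x}t(y,x)>0$.

The ring test asks for an Euler circuit in the digraph whose arcs are the dominoes, so it takes polynomial time.

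**Two properties of $H$.** Each edge $uv$ lifts to a perfect matching between the nodes above $u$ and those above $v$. Since $G$ is connected:

1. Each component of $H$ has the same number $j\ge1$ of nodes above every vertex.
2. For a gluing with signs in $\Lambda$, the graph $H$ is connected if and only if $S$ has the same type as $\Sigma$.

Property 2 is immediate for $k=1$. For $k=2$, the graph $H$ is disconnected exactly when it has a component with $j=1$. Such a component is precisely a function $s$ as in (A).

### 3.2 Soundness

Suppose that all vertices accept. They agree on $r$, so there is at most one root node.

The ring at $v$ defines a polygon $P_v$ with coloured corners, whose sides are the dominoes. Glue these polygons according to the signs, obtaining a surface $S$ in which $G$ embeds. By the rule for reading dominoes, only corners of equal colour are identified. Hence at most $p$ colours occur. Each colour has at most one owner, so
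$$\sum_{v\in V}\kappa(v)\le n-m+p=\chi(S).\tag{$*$}$$

Sum the charge test over a component of $H$. The transfers cancel, so every component has positive total charge. There are two cases.

*Some component contains no root node.* Its total charge is $j\sum_v\kappa(v)$, so $\chi(S)>0$ by $(*)$. Thus $S$ is the sphere or the projective plane. In the latter case some sign is $-1$, so $\Sigma$ is non-orientable. Either way, $G$ embeds in $\Sigma$ by (C).

*The graph $H$ is connected and contains the root node.* Then $S$ has the same type as $\Sigma$, and $(*)$ gives
$$0<k\chi(S)+k(g-1).$$
As $\chi(S)$ is an integer, $\chi(S)\ge 2-g=\chi(\Sigma)$. Again $G$ embeds in $\Sigma$ by (C).

### 3.3 Completeness

Suppose that $G$ embeds in $\Sigma$, and take a gluing given by (B). If $\Sigma$ is orientable, orient the polygons so that all signs are $+1$. Let $r$ be the identifier of any vertex.

Give the $i$-th corner point the colour $(\mathrm{id}(v),i)$, where $P_v$ is any polygon containing it. The domino of an edge lists the colours at the two ends of the corresponding side. The ring tests then pass, and $(*)$ is an equality.

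The total charge of each component of $H$ is at least $1$. Indeed, if $H$ is connected, the total is $k(\chi(S)+g-1)\ge k$. Otherwise $G$ is a tree and $\Sigma$ is non-orientable, and the two totals are $2$ and $2g\ge2$.

In each component choose a rooted spanning tree, rooted at the root node if the component contains it. Working up from the leaves, let each node with a parent keep $1/(2n)$ and send the rest of its current charge, possibly negative, to that parent. All other transfers are zero. Fewer than $2n$ nodes have a parent, so the root of each tree also ends with positive charge. Thus the charge tests pass.

Every transfer is a multiple of $1/(2n)$ of absolute value at most $2(n+m+p)+1$. Since $p\le2m\le n^2$, every label has $O(\log n)$ bits.

### 3.4 Moving the labels to the vertices

Let $G$ embed in $\Sigma$. By (D), a subgraph on $q$ vertices has minimum degree at most
$$\min(q,\;6+6g/q)\le 6+\sqrt{6g}.$$
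Repeatedly delete a vertex of minimum degree. Store in its certificate the labels of its remaining edges, each tagged with the identifier of the other end. This takes $O((1+\sqrt g)\log n)$ bits per vertex.

For each incident edge, a vertex checks that the certificates of the two ends contain exactly one label for that edge, and that it is well formed. In any accepted instance both ends therefore use the same label, so soundness is preserved. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. We may assume $g\ge2$.

Let $G$ embed in $\Sigma$. Pause the deletion process of Section 3.4 when, for the first time, no vertex of degree at most $6$ remains. Let $K$ be the remaining graph, possibly empty. By (D),
$$\tfrac72|V(K)|\le |E(K)|\le 3|V(K)|+3g,$$
so $|V(K)|\le6g$ and $|E(K)|\le21g$.

Each vertex outside $K$ stores at most six edge labels. Each vertex of $K$ stores $O(\sqrt g)$ labels, all of edges of $K$. It therefore suffices to shorten the tagged labels of the edges of $K$ to $O(\log g)$ bits, at an extra cost of $O(\log n)$ bits per vertex. We encode an integer $z$ with $O(\log(|z|+2))$ bits and make three changes.

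**Transfers.** Remove the transfers from the edge labels. In Section 3.3, nonzero transfers occur only between a node and its parent. So each vertex can list, for its at most two nodes, the parent and the amount sent. An unlisted transfer is read as zero, and a transfer listed twice causes rejection.

**Identifiers.** We adapt the depth-first renaming of [1]. Certify a rooted spanning tree $T$ of $G$ by the standard $O(\log n)$-bit scheme, which gives each vertex the root's identifier, its parent and its depth [6]. Give the vertices of $K$ the *nicknames* $1,\dots,|V(K)|$ in the preorder of $T$. Give every vertex $v$ the interval $I_v$, possibly empty, of the nicknames in its subtree.

Vertex $v$ checks that its children's intervals, and the singleton of its own nickname if it has one, are pairwise disjoint subsets of $I_v$. By induction from the leaves, these checks force all nicknames to be distinct, whatever the prover does.

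Replace $\mathrm{id}(v)$ by twice the nickname of $v$ if it has one, and by $2\,\mathrm{id}(v)+1$ otherwise. The new identifiers are distinct and visible to neighbours, so the scheme remains sound when run with them. The vertices of $K$ now have identifiers at most $12g$.

**Colours.** At most $42g$ corner points are ends of sides corresponding to edges of $K$. Each of them lies on a polygon $P_v$ with $v\in V(K)$. In Section 3.3, number these points first and choose their owners in $K$.

The tagged label of an edge of $K$ now consists of a sign and five positive integers, each at most $42g$. This proves Theorem 2. ∎
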